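\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Dw}{\mathcal D^{0,\gamma}_w}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\del}{\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\phg}{\mathrm{phg}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}

\title{A short proof of the existence and polyhomogeneity\\ of K\"ahler--Einstein edge metrics}
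\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jeffres, Mazzeo and Rubinstein on the existence and polyhomogeneity of K\"ahler--Einstein metrics with cone angle $2\pi\beta\le 2\pi$ along a smooth divisor, for all signs of the Ricci curvature. The proof needs no Schauder theory on cones, no pseudodifferential calculus, and no curvature bound for a reference metric. It also shows that the expansion along the divisor contains no logarithms.
\end{abstract}

\section{Introduction}

Fix a compact K\"ahler manifold $M$ of dimension $n$, a smooth divisor $D\subset M$ and a number $\beta\in(0,1]$. In holomorphic coordinates $(z_1,Z)=(z_1,z_2,\dots,z_n)$ in which $D=\{z_1=0\}$, the form
\[
\om_\beta:=\ii\Big(|z_1|^{2\beta-2}dz_1\wedge d\bar z_1+\sum_{k\ge2}dz_k\wedge d\bar z_k\Big)
\]
describes the product of a flat cone of angle $2\pi\beta$ with $\CC^{n-1}$. K\"ahler metrics on $M\setminus D$ that are modelled on $\om_\beta$ near $D$ are called edge metrics. The precise definition is in \S\ref{PotSec}.

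The problem of finding Einstein metrics of this kind was raised by Tian \cite{T96}, and Donaldson \cite{Do} supplied a Schauder theory for it. For $\beta\le\frac12$, existence results were obtained by Brendle \cite{Br} and by Campana, Guenancia and P\u aun \cite{CGP}. Berman \cite{Berm} constructed weak solutions for all angles. Jeffres, Mazzeo and Rubinstein \cite{JMR} proved existence for all $\beta\le 1$, together with a complete asymptotic expansion along $D$. Their proof uses the edge pseudodifferential calculus, a continuity path of singular metrics, an upper curvature bound due to Li and Rubinstein, and an integral estimate for third derivatives due to Tian.

Each part has since been reproved. The uniform equivalence of the solution with $\om_\beta$ was obtained by smooth approximation by Guenancia and P\u aun \cite{GP}, who analyze the curvature of regularized cone metrics. Yao \cite{Yao} obtained it by a Moser iteration against a model of smaller angle, assuming $c_1(L_D)\ge0$ in the positive case; see also \cite{DS}. Other proofs of the H\"older estimate for the metric are in \cite{CDS,CW,GP}, and another approach to the Schauder theory is in \cite{GS}. Yin and Zheng \cite{YZ} derived the expansion from the H\"older estimate and Donaldson's theory, and bounded the powers of the logarithms in it. A recent account of the passage from uniform equivalence to polyhomogeneity, which relies on \cite{CW}, is in \cite[Appendix A]{dB}.

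We use none of these results. They are replaced by the following four arguments.

\emph{Uniform equivalence} comes from one application of the maximum principle to smooth approximate solutions. The test function is built from the lengths of the forms $dz_k$ and of the holomorphic vector fields tangent to $D$. Only the Ricci curvature of the solution enters.

\emph{H\"older continuity} of the metric $g$ comes from the function $\tr(A^{-1}g)-\log\det(A^{-1}g)-n$, where $A$ is a constant matrix. This function is both comparable to $|g-A|^2$ and almost subharmonic. Minimizing its supremum over $A$ gives decay of the oscillation directly.

\emph{Smoothness along $D$} comes from applying the same lemma to the tangential derivatives of $g$. No estimate for the inverse of the cone Laplacian is needed.

\emph{The expansion} is found by solving the equation for $u_{1\bar1}$, where $u$ is a local potential, and working on discs transverse to $D$, as in \cite{YZ}. We observe that the right hand side never contains a resonant term.

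The first result is local.

\begin{mainthm}[Asymptotic expansion of solutions]\label{RegThm}
Let $U\subset\CC^n$ be a polydisc centered at $0$, let $D=\{z_1=0\}$, $\beta\in(0,1]$ and $\mu\in\RR$. Suppose that $u\in C^\infty(U\setminus D)$ is bounded and satisfies
\begin{equation}\label{LocalEq}
\Lambda^{-1}\om_\beta\le\ddb u\le\Lambda\om_\beta,\qquad
\det(u_{i\bar j})=|z_1|^{2\beta-2}e^{f-\mu u}
\end{equation}
for some constant $\Lambda$. If $f$ is polyhomogeneous and continuous across $D$, then so is $u$. If $f\in C^\infty(U)$, then
\begin{equation}\label{ExpEq}
u\sim\sum_{j,k,\ell\ge0}a_{jk\ell}(Z)\,|z_1|^{2\beta j}z_1^k\bar z_1^{\ell},\qquad a_{jk\ell}\in C^\infty .
\end{equation}
\end{mainthm}

The second result is the main theorem of \cite{JMR} (Theorem 2 there), with a sharper expansion.

\begin{mainthm}[K\"ahler--Einstein edge metrics]\label{MainThm}
Let $(M,\om_0)$ be a compact K\"ahler manifold and $D\subset M$ a smooth divisor. Let $\beta\in(0,1]$ and $\mu\in\RR$ satisfy
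\[
\mu[\om_0]+2\pi(1-\beta)c_1(L_D)=2\pi c_1(M).
\]
If $\mu>0$, assume that the twisted K-energy is proper. Then there is an edge metric $\om_\vp=\om_0+\ddb\vp$ of angle $2\pi\beta$ with
\begin{equation}\label{KEEq}
\Ric\om_\vp=\mu\om_\vp+2\pi(1-\beta)[D].
\end{equation}
It is unique if $\mu<0$, unique in its class if $\mu=0$, and unique up to automorphisms preserving $D$ if $\mu>0$. Near each point of $D$ the potential $\vp$ has an expansion of the form \eqref{ExpEq}. Moreover $\vp\in\cA^0\cap\Dw$ for every $\gamma\in(0,1)$ with $\gamma\le\frac1\beta-1$.
\end{mainthm}

Put $r=|z_1|^\beta/\beta$ and $\theta=\arg z_1$. The general term of \eqref{ExpEq} is a smooth function of $(\theta,Z)$ times $r^{2j+(k+\ell)/\beta}$. So \eqref{ExpEq} is the expansion of \cite{JMR}, in which logarithms were excluded only up to order $r^2$. That they are absent at every order appears to be new. Theorem \ref{RegThm} also gives \cite[Theorem 1]{JMR} for data that are continuous across $D$. We do not treat discontinuous data, which play no part in Theorem \ref{MainThm}.

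Apart from textbook facts, the results we quote are listed in \S\ref{QuotedSec}. They include the Aubin--Yau theorem for smooth data. Only one of them concerns singular metrics. This is Berndtsson's uniqueness theorem, which gives the uniqueness for $\mu>0$ here just as it does in \cite{JMR}, and is used for nothing else.

\section{Preliminaries}

The letters $C$ and $c$ denote large and small positive constants, which may change from line to line.

\subsection{Coordinate systems}\label{CoordSec}

Let $U$ be as in Theorem \ref{RegThm}. Write $y=(\operatorname{Re}Z,\operatorname{Im}Z)$ and $x=(r\cos\theta,r\sin\theta,y)\in\RR^{2n}$. Up to a constant factor the model metric is $dr^2+\beta^2r^2d\theta^2+|dy|^2$, so it is uniformly equivalent to $|dx|^2$. The symbol $B_\rho=B_\rho(p)$ always denotes a ball $\{|x-p|<\rho\}$ with center $p\in D$.

On a sector put $\zeta=z_1^\beta/\beta$. In the \emph{flat coordinates} $(\zeta,Z)$ the model metric is Euclidean. They are defined on the model ball of radius $\beta r(q)/2$ about any point $q\notin D$, which we call the \emph{flat ball} at $q$. In \S\S2--4, norms of tensors and the connection $\nabla$ are those of $\om_\beta$. Thus $\nabla$ differentiates components in flat coordinates.

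If $E$ is a $(1,1)$-form on $U\setminus D$, its components $E_{\zeta\bar\zeta}$ and $E_{j\bar k}$ ($j,k\ge2$) are single valued. The mixed components $E_{\zeta\bar k}=z_1^{1-\beta}E_{1\bar k}$ are multiplied by $e^{-2\pi\sqrt{-1}\beta}$ after one turn around $D$.

Finally, set $\vt=z_1\del_{z_1}$. With $t=\log|z_1|$ we have
\[
4\vt\bar\vt=\del_t^2+\del_\theta^2,\qquad \vt\bar\vt u=|z_1|^{2\beta}u_{\zeta\bar\zeta}.
\]

\subsection{Function spaces}

All local estimates are meant on compact subsets of $U$. Constants, and the exponents called $\alpha$ below, may depend on the compact set.

For a tensor $E$ that is smooth off $D$, write $E=\cO(r^\nu)$ if $|\nabla^kE|\le C_kr^{\nu-k}$ for all $k\ge0$. Call $E$ \emph{regular} if it is bounded and $\nabla E=\cO(r^{\alpha-1})$ for some $\alpha\in(0,1)$.

The conormal space $\cA^\nu$ consists of the functions $v$ with $\del_y^\kappa v=\cO(r^\nu)$ for every multi-index $\kappa$. Equivalently, $v$ and all its derivatives with respect to $r\del_r,\del_\theta,\del_y$ are $O(r^\nu)$. We use two algebras with smooth coefficients:
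\begin{itemize}
\item $\cP_\beta$ consists of the finite sums of terms $a(y)|z_1|^{2\beta j}z_1^k\bar z_1^\ell$, with integers $j,k,\ell\ge0$;
\item $\cP_\phg$ consists of the finite sums of terms $a(y)$ and $a(\theta,y)r^\sigma(\log r)^m$, with $\operatorname{Re}\sigma>0$ and integers $m\ge0$.
\end{itemize}
A function \emph{has an expansion in} $\cP$ if it lies in $\cP+\cA^\nu$ for every $\nu$. For $\cP=\cP_\beta$ this is the meaning of \eqref{ExpEq}, and it holds for smooth functions by Taylor's theorem. For $\cP=\cP_\phg$ it is the meaning of ``polyhomogeneous and continuous across $D$''.

The space $C^{0,\gamma}_w$ is the usual H\"older space in the coordinates $x$. It contains $\cA^\gamma$ for $0<\gamma<1$.

\begin{lem}\label{LeadingLem}
Let $\beta<1$ and $\gamma_0=\min\{1,\frac1\beta-1\}$, and let $u$ have an expansion in $\cP_\beta$. Then $|\nabla u|$ is bounded. The components of $\ddb u$ in the frame $|z_1|^{1-\beta}\del_{z_1},\del_{z_2},\dots,\del_{z_n}$ lie in $C^{0,\gamma}_w$ for all $\gamma\in(0,1)$ with $\gamma\le\gamma_0$, and the mixed ones are $O(r^{\gamma_0})$.
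\end{lem}

\begin{proof}
The monomial $|z_1|^{2\beta j}z_1^k\bar z_1^\ell$ has order $2j+(k+\ell)/\beta$ in $r$. Hence $u\in a(y)+\cA^{1+\gamma_0}$ with $a$ smooth. This settles all the claims except the one about $u_{\zeta\bar\zeta}$. The monomials not killed by $\vt\bar\vt$, other than $|z_1|^{2\beta}$, have order at least $\min\{4,2+\frac1\beta,\frac2\beta\}\ge2+\gamma_0$. So $u_{\zeta\bar\zeta}\in b(y)+\cA^{\gamma_0}$ with $b$ smooth.
\end{proof}

\subsection{K\"ahler edge potentials and the regularized equation}\label{PotSec}

Let $\cH$ be the set of $\vp\in C^\infty(M)$ with $\om_\vp:=\om_0+\ddb\vp>0$. Call $\vp$ \emph{normalized} if $\sup\vp=0$.

For $\beta<1$, the space $\cH_\beta$ of edge potentials consists of those $\vp\in C^0(M)\cap C^\infty(M\setminus D)$ for which $\om_\vp$ is positive off $D$ and has the following properties near $D$. It is uniformly equivalent to $\om_\beta$, the function $|z_1|^{2-2\beta}g_{1\bar1}$ is continuous, and $|z_1|^{1-\beta}g_{1\bar k}=O(r^\alpha)$ for $k\ge2$ and some $\alpha>0$. For $\beta=1$ we put $\cH_1=\cH$.

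Choose a section $s$ of $L_D$ defining $D$, and a smooth Hermitian metric on $L_D$ with curvature form $\Theta$. By the cohomological hypothesis there is a smooth volume form $\Omega$ with Ricci form $\mu\om_0+(1-\beta)\Theta$. For $0\le\eps\le1$ set
\[
\Omega_\eps=(|s|^2+\eps)^{\beta-1}\Omega,\qquad
\MA(\vp)=\frac{\om_\vp^n}{\int_M\om_0^n},\qquad
N_\eps(\psi)=e^{c_\eps(\psi)-\mu\psi}\,\Omega_\eps ,
\]
where the constant $c_\eps(\psi)$ makes $N_\eps(\psi)$ a probability measure. Note that $\Omega_1\le\Omega_\eps\le\Omega_0$, and that $\Omega_0/\om_0^n\in L^{p_0}$ for some $p_0>1$. By the Poincar\'e--Lelong formula, a potential $\vp\in\cH_\beta$ solves \eqref{KEEq} if and only if $\MA(\vp)=N_0(\vp)$.

If $\eps>0$ and $\vp,\psi\in\cH$ satisfy $\MA(\vp)=N_\eps(\psi)$, then
\begin{equation}\label{RicEq}
\Ric\om_\vp=\mu\om_\psi+(1-\beta)\chi_\eps,\qquad \chi_\eps:=\Theta+\ddb\log(|s|^2+\eps).
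\end{equation}

Cover $M$ by finitely many charts $U_a$, each relatively compact in a larger chart on which $|s|^2/|z_1|^2$ is smooth and positive. (On a chart that misses $D$, translate so that $z_1\ne0$.) In each chart put
\begin{gather*}
X_1=z_1\del_{z_1},\qquad X_k=\del_{z_k}\quad(k\ge2),\\
\om_{\beta,\eps}=\ii\Big((|z_1|^2+\eps)^{\beta-1}dz_1\wedge d\bar z_1+\sum_{k\ge2}dz_k\wedge d\bar z_k\Big).
\end{gather*}
The $X_k$ form a basis, over the holomorphic functions, of the holomorphic vector fields tangent to $D$. Also $\om_{\beta,\eps}\ge c\,\om_0$.

\begin{lem}\label{SmoothingLem}
On $U_a\setminus D$, with constants independent of $\eps\in[0,1]$,
\[
\chi_\eps\ge-C\om_0,\qquad |\chi_\eps(X_k,\bar X_k)|\le C,\qquad
\ddb(|s|^2+\eps)^\beta\ge c\,\om_{\beta,\eps}-C\om_0 .
\]
\end{lem}

\begin{proof}
Let $q=|s|^2/(|s|^2+\eps)\in[0,1]$ and $\tau=\ii\del\log|s|^2\wedge\bar\del\log|s|^2\ge0$. Differentiation gives
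\[
\chi_\eps=(1-q)(\Theta+q\tau),\qquad
\ddb(|s|^2+\eps)^\beta=\beta|s|^2(|s|^2+\eps)^{\beta-1}\big((1-q+\beta q)\tau-\Theta\big).
\]
The form $\del\log|s|^2-dz_1/z_1$ is smooth. Hence $\tau(X_k,\bar X_k)$ is bounded, and $\tau\ge\frac12|z_1|^{-2}\ii dz_1\wedge d\bar z_1-C\om_0$. Since $1-q+\beta q\ge\beta$, the three claims follow.
\end{proof}

By Lemmas \ref{LeadingLem} and \ref{SmoothingLem},
\begin{equation}\label{PerturbEq}
\vp+\delta|s|^{2\beta}\in\cH_\beta\quad\text{for each $\vp\in\cH$ and all small $\delta>0$.}
\end{equation}
The reference metric of \cite{JMR} is $\om_{\phi_0}$, where $\phi_0=\delta|s|^{2\beta}$. The space $\Dw$ consists of the $v\in C^{0,\gamma}_w$ whose Laplacian for this metric lies in $C^{0,\gamma}_w$.

\subsection{Results quoted from the literature}\label{QuotedSec}

\begin{itemize}
\item[(A)] (Aubin, Yau \cite{Au,Y}.) For each smooth volume form $\Omega'$ and each $\lambda\ge0$ there is a normalized $\vp\in\cH$ such that $\om_\vp^n$ is a constant multiple of $e^{\lambda\vp}\Omega'$.

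\item[(B)] (H\"ormander, Tian \cite{T87}.) There are $a_0,C>0$ such that $\int_Me^{-a_0\vp}\om_0^n\le C$ for all normalized $\vp\in\cH$. In particular $\int_M|\vp|\,\om_0^n$ is uniformly bounded.

\item[(C)] (Ko\l odziej \cite{K}.) For $p>1$ and normalized $\vp\in\cH$, a bound on $\|\om_\vp^n/\om_0^n\|_{L^p}$ implies a bound on $\sup|\vp|$.

\item[(D)] (Evans--Krylov and Schauder; see \cite{Siu,W}.) Let $g$ be a smooth K\"ahler metric on the unit ball of $\CC^n$ with eigenvalues in $[\Lambda^{-1},\Lambda]$, and let $k\ge1$. On smaller balls, $\|g\|_{C^{k,1/2}}$ is bounded in terms of $\Lambda$ and $\|\log\det g\|_{C^{k,1/2}}$. (This is usually stated for a bounded potential, which the local $\del\bar\del$-lemma provides.)

\item[(E)] (Moser; see \cite[Chapter 4]{HL}.) Consider a uniformly elliptic operator $\del_i(a^{ij}\del_j)$ with bounded measurable coefficients on a ball $B_{4\rho}\subset\RR^{2n}$. Its subsolutions $v$ and nonnegative supersolutions $w$ in $W^{1,2}_{\rm loc}$ satisfy
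\[
\sup_{B_\rho}v\le C\rho^{-2n}\int_{B_{2\rho}}|v|,\qquad \rho^{-2n}\int_{B_{3\rho}}w\le C\inf_{B_\rho}w,
\]
where $C$ depends only on $n$ and the ellipticity constants.

\item[(F)] (Berndtsson \cite{Bern}; see also \cite[Theorem 5.1]{BBEGZ}.) If $\mu>0$, any two solutions of \eqref{KEEq} with bounded potentials differ by an automorphism of $M$ that preserves $D$.
\end{itemize}

A bounded function with bounded complex Hessian is bounded in $C^{1,1/2}$ in the interior. If the complex Hessian is bounded in $C^{k,1/2}$, the function is bounded in $C^{k+2,1/2}$. By \emph{bootstrapping} we mean alternating these two facts with (D).

\section{Linear analysis}

In this section $\om$ is any K\"ahler metric on $U\setminus D$ with $\Lambda^{-1}\om_\beta\le\om\le\Lambda\om_\beta$. The operator $\Delta=g^{i\bar j}\nabla_i\nabla_{\bar j}$ acts on tensors componentwise in flat coordinates. Since $r=|\zeta|$, we have for $\alpha>0$
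\begin{equation}\label{BarrierEq}
\Delta r^\alpha=\tfrac14\alpha^2g^{\zeta\bar\zeta}r^{\alpha-2}\ge c\,r^{\alpha-2}.
\end{equation}
Barriers of this kind go back to \cite{J}, and are used to absorb singular terms in \cite{Br,GP}.

\subsection{Bounded subharmonic functions}

\begin{lem}\label{SubLem}
Let $v$ be bounded and smooth on $B_{4\rho}\setminus D$, with $\Delta v\ge0$ there. Then, with $C=C(n,\beta,\Lambda)$,
\begin{align}
\sup_{B_\rho}v&\le C\rho^{-2n}\int_{B_{2\rho}}|v|,\label{MeanEq}\\
\rho^{2-2n}\int_{B_{2\rho}\setminus D}\Delta v&\le C\Big(\sup_{B_{4\rho}}v-\sup_{B_\rho}v\Big).\label{MassEq}
\end{align}
\end{lem}

\begin{proof}
We integrate against $\om^n$, which is comparable to $dx$. Multiplied by the density of $\om^n$, the operator $\Delta$ has the form required in (E) in the coordinates $x$.

Let $\xi_j$ equal $0$ for $r\le e^{-2j}$ and $1$ for $r\ge e^{-j}$, and be linear in $\log r$ in between. Then $\int|\nabla\xi_j|^2\to0$. Let $\eta\ge0$ be a test function on $B_{4\rho}$. Multiplying $\Delta v\ge0$ by $(\eta\xi_j)^2(v-\inf v)$ and integrating by parts gives
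\[
\int(\eta\xi_j)^2|\nabla v|^2\le C(\operatorname{osc}v)^2\int|\nabla(\eta\xi_j)|^2.
\]
So $v\in W^{1,2}_{\rm loc}(B_{4\rho})$. Multiplying instead by $\eta\xi_j$ and letting $j\to\infty$ shows that $v$ is a weak subsolution across $D$. Now (E) gives \eqref{MeanEq}.

Next let $w=\sup_{B_{4\rho}}v-v$. Take for $\eta$ a standard cutoff that equals $1$ on $B_{2\rho}$, is supported in $B_{3\rho}$, and is a function of $|x-p|^2=|\zeta|^2+|Z-Z(p)|^2$. Then $|\Delta\eta|\le C\rho^{-2}$. Integrate by parts twice. The terms containing $\nabla\xi_j$ tend to zero, so
\[
\int\eta\xi_j\Delta v=-\int \xi_jw\,\Delta\eta+o(1)\le C\rho^{-2}\int_{B_{3\rho}}w+o(1).
\]
The second inequality in (E) now gives \eqref{MassEq}.
\end{proof}

\subsection{A criterion for H\"older continuity}

Let $E$ be a bounded real $(1,1)$-form that is smooth off $D$, or a finite tuple of such forms. For $\beta<1$, define the \emph{mean} $A$ of $E$ over $B_\rho$ by averaging the components $E_{\zeta\bar\zeta}$ and $E_{j\bar k}$ ($j,k\ge2$), and setting the mixed components to zero. For $\beta=1$, average all the components. In both cases $A$ is single valued and parallel, and
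\begin{equation}\label{PoincareEq}
\int_{B_\rho}|E-A|^2\le C\rho^2\int_{B_\rho}|\nabla E|^2 .
\end{equation}
For the averaged components this is the usual Poincar\'e inequality; the cutoffs $\xi_j$ show that $D$ can be ignored. A mixed component $b$ satisfies
\[
|1-e^{2\pi\sqrt{-1}\beta}|\,|b|\le\int_0^{2\pi}|\del_\theta b|\,d\theta\le Cr\int_0^{2\pi}|\nabla E|\,d\theta
\]
on each circle around $D$. For $\beta<1$ it remains to square this and integrate.

The next lemma is the heart of the regularity theory. Versions of \eqref{MassEq} and \eqref{PoincareEq} occur in Tian's argument \cite[Appendix B]{JMR}, where they are combined with Gehring's lemma and a harmonic replacement. Optimizing over $A$ makes those two steps unnecessary. The proof is in the spirit of the hole-filling arguments for harmonic maps; compare \cite{GH}.

\begin{lem}\label{HolderLem}
Let $E$ be as above, with $E=\cO(r^{-1})$. Suppose that for every mean $A$ of $E$ there is a function $\Phi_A$, smooth off $D$, such that
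\begin{equation}\label{PhiEq}
c|E-A|^2\le\Phi_A\le C|E-A|^2,\qquad \Delta\Phi_A\ge c|\nabla E|^2-Cr^{\alpha-2},
\end{equation}
where $c,C,\alpha>0$ do not depend on $A$. Then $E$ is regular.
\end{lem}

\begin{proof}
Fix $p\in D$ and put $e(\rho)=\inf_A\sup_{B_\rho(p)}\Phi_A$, where $A$ runs over the means of $E$ on all small balls about $p$. By \eqref{BarrierEq} there is a constant $C_0$ such that $v_A=\Phi_A+C_0r^\alpha$ satisfies $\Delta v_A\ge c|\nabla E|^2$.

First take $A$ to be the mean over $B_{2\rho}$. Then \eqref{MeanEq} and \eqref{PoincareEq} give
\[
e(\rho)\le C\rho^{2-2n}\int_{B_{2\rho}}|\nabla E|^2+C\rho^\alpha .
\]
On the other hand, for \emph{every} $A$, \eqref{MassEq} gives
\[
\rho^{2-2n}\int_{B_{2\rho}}|\nabla E|^2\le C\Big(\sup_{B_{4\rho}}\Phi_A-e(\rho)+\rho^\alpha\Big).
\]
Take the infimum over $A$ and combine the two inequalities. This yields $e(\rho)\le C_1\big(e(4\rho)-e(\rho)+\rho^\alpha\big)$, and hence
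\[
e(\rho)\le\frac{C_1}{1+C_1}\,e(4\rho)+\rho^\alpha .
\]
By iteration, $e(\rho)\le C\rho^{2\sigma}$ for some $\sigma\in(0,1)$, locally uniformly in $p$.

Now let $q$ be a point with $r(q)=\rho$ small. The flat ball at $q$ lies in some $B_{2\rho}(p)$. So there is a parallel $A$ with $|E-A|\le C\rho^\sigma$ on it. Dilate this ball to unit size, treating the components of $E-A$ as functions. They are $O(\rho^\sigma)$ in $C^0$ and $O(\rho^{-1})$ in every $C^N$. Apply the interpolation inequality $\|\cdot\|_{C^k}\le C\|\cdot\|_{C^0}^{1-k/N}\|\cdot\|_{C^N}^{k/N}$ with $N$ large. It shows that they are $O(\rho^{\sigma/2})$ in every $C^k$. Thus $\nabla E=\cO(r^{\sigma/2-1})$.
\end{proof}

\begin{lem}\label{LinLem}
Let $E$ be a bounded tuple of real $(1,1)$-forms, smooth off $D$. Suppose that, for some $\alpha\in(0,1)$,
\begin{equation}\label{LinEq}
|\Delta E|\le C_0\,r^{\alpha-2}(1+|E|)+C_0\,r^{\alpha-1}|\nabla E| .
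\end{equation}
\begin{enumerate}
\item[(i)] There are $\rho_0,C>0$, depending only on $n,\beta,\Lambda,\alpha,C_0$, such that
\[
\sup_{B_\rho}|E|^2\le C\rho^{-2n}\int_{B_{2\rho}}(1+|E|^2)
\]
whenever $\rho\le\rho_0$ and the hypotheses hold on $B_{4\rho}$.
\item[(ii)] If $E=\cO(r^{-1})$, then $E$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
For any parallel $A$,
\begin{equation}\label{SquareEq}
\Delta|E-A|^2\ge c|\nabla E|^2-2|E-A|\,|\Delta E| .
\end{equation}
Take $A=0$ and put $w=1+|E|^2$. By \eqref{LinEq} and Young's inequality, $\Delta w\ge c|\nabla E|^2-Cr^{\alpha-2}w$ for $r\le1$. Hence, by \eqref{BarrierEq},
\begin{align*}
\Delta\big((1+r^{\alpha/2})w\big)
&\ge c|\nabla E|^2-Cr^{\alpha-2}w+c\,r^{\alpha/2-2}w-Cr^{\alpha/2-1}|E||\nabla E|\\
&\ge\big(c\,r^{\alpha/2-2}-Cr^{\alpha-2}\big)w .
\end{align*}
This is nonnegative for small $r$, so (i) follows from \eqref{MeanEq}.

For (ii), note that $E$ and its means are bounded. So \eqref{LinEq}, \eqref{SquareEq} and Young's inequality show that $\Phi_A=|E-A|^2$ satisfies \eqref{PhiEq}. Now apply Lemma \ref{HolderLem}.
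\end{proof}

\section{Higher regularity for solutions of the Monge--Amp\`ere equation}

We prove Theorem \ref{RegThm}. Let $\om=\ddb u$. Let $\cP$ be $\cP_\phg$ or $\cP_\beta$, and assume that $f$ has an expansion in $\cP$. We must show that $u$ has one too.

\subsection{Smoothness along the divisor}

In flat coordinates \eqref{LocalEq} reads $\log\det g=f-\mu u$. Differentiating twice gives
\begin{equation}\label{SystemEq}
\Delta g_{k\bar\ell}=g^{i\bar j}g^{p\bar q}\,\nabla_ig_{k\bar q}\,\nabla_{\bar j}g_{p\bar\ell}-\mu g_{k\bar\ell}+f_{k\bar\ell}.
\end{equation}
We have $f\in a(y)+\cA^\alpha$ for some smooth $a$ and some $\alpha\in(0,1)$. Therefore
\begin{equation}\label{fEq}
|\nabla^2\del_y^\kappa f|\le C_\kappa r^{\alpha-2}\quad\text{for all }\kappa .
\end{equation}

\begin{prop}\label{TangProp}
Every tangential derivative $\del_y^\kappa\om$ is regular.
\end{prop}

\begin{proof}
\emph{Step 1: $\om$ is regular.} Dilate the flat ball at a point $q$ to unit size, treating $u$, $f$ and the $g_{i\bar j}$ as functions. Then $f$ is bounded in every $C^k$, the function $u$ is bounded, and its complex Hessian is $(\beta r(q)/2)^2g$. Bootstrapping bounds $g$ in every $C^k$ near the center, uniformly in $q$. Thus $\om=\cO(1)$.

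Every mean $A$ of $\om$ lies between $\Lambda^{-1}\om_\beta$ and $\Lambda\om_\beta$. Let $\lambda_i\in[\Lambda^{-2},\Lambda^2]$ be the eigenvalues of $A^{-1}g$, and put
\[
\Phi_A=\tr(A^{-1}g)-\log\det(A^{-1}g)-n=\sum_i(\lambda_i-1-\log\lambda_i).
\]
This is comparable to $\sum(\lambda_i-1)^2$, and hence to $|\om-A|^2$. By \eqref{fEq}, $\Delta\log\det g=\Delta f-n\mu=O(r^{\alpha-2})$. So \eqref{SystemEq} gives
\[
\Delta\Phi_A\ge A^{k\bar\ell}g^{i\bar j}g^{p\bar q}\,\nabla_ig_{k\bar q}\,\nabla_{\bar j}g_{p\bar\ell}-Cr^{\alpha-2}\ge c|\nabla\om|^2-Cr^{\alpha-2}.
\]
By Lemma \ref{HolderLem}, $\om$ is regular.

\emph{Step 2: induction.} Suppose that the tuple $W=(\del_y^\kappa\om)_{|\kappa|\le m}$ is regular. After decreasing $\alpha$, we have \eqref{fEq} and
\begin{equation}\label{WEq}
|W|\le C,\qquad|\nabla W|\le Cr^{\alpha-1},\qquad|\nabla^2W|\le Cr^{\alpha-2}.
\end{equation}
Let $W'=(\del_y^\kappa\om)_{|\kappa|<m}$, which is empty if $m=0$. Applying $\del_y^\kappa$ to \eqref{SystemEq} for $|\kappa|\le m$ gives a system
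\begin{equation}\label{WSysEq}
g^{i\bar j}\nabla_i\nabla_{\bar j}W=b_1(W)(\nabla W,\nabla W)+b_2(W)\nabla^2W'-\mu W+F.
\end{equation}
Here $F=(\ddb\,\del_y^\kappa f)_{|\kappa|\le m}$, and the coefficients $b_1,b_2$ are polynomials in the components of $W$ and $g^{-1}$.

Fix a tangential coordinate $y_\ell$. Let $E_h$ be the difference quotient of $W$ with step $h$ in this direction. Translation in $y$ preserves $r$ and $\nabla$. Take the difference quotient of \eqref{WSysEq} by the product rule, and note the following:
\begin{itemize}
\item the quotients of $g^{-1}$, $b_1(W)$ and $b_2(W)$ are $O(|E_h|)$, and by \eqref{WEq} they multiply terms that are $O(r^{\alpha-2})$;
\item the quotient of $\nabla W$ is $\nabla E_h$, and it multiplies terms that are $O(r^{\alpha-1})$;
\item the quotients of $\nabla^2W'$ and of $F$ are $O(r^{\alpha-2})$ by the mean value theorem, because $\del_{y_\ell}W'$ is part of $W$ and \eqref{fEq} holds for all $\kappa$.
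\end{itemize}
So $E_h$ satisfies \eqref{LinEq} with $C_0$ independent of $h$.

For each fixed $h$ the tuple $E_h$ is bounded. Moreover $|E_h|\le Cr^{\alpha-1}$ uniformly in $h$, and $r^{\alpha-1}$ is square integrable for $dx=r\,dr\,d\theta\,dy$. By Lemma \ref{LinLem}(i), $E_h$ is bounded uniformly in $h$.

Let $h\to0$. We find that $\del_{y_\ell}W$ is bounded and satisfies \eqref{LinEq}. It is $\cO(r^{-1})$ because $W$ is regular. By Lemma \ref{LinLem}(ii) it is regular, which completes the induction.
\end{proof}

On each slice $\{z_1=\text{const}\ne0\}$ the function $u$ is bounded, and its Euclidean Laplacian is $4\sum_{k\ge2}g_{k\bar k}$. By Proposition \ref{TangProp}, all $y$-derivatives of this Laplacian are bounded, uniformly in the slice. Interior estimates on the slices, and the identity $\vt\bar\vt u=\beta^2r^2g_{\zeta\bar\zeta}$, now show that
\begin{equation}\label{StartEq}
\text{every $\del_y^\kappa u$ is bounded,}\qquad\vt\bar\vt u\in\cA^2 .
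\end{equation}

\subsection{The expansion}

From now on $y$ is only a parameter.

\begin{lem}\label{DiscLem}
Let $v$ be smooth off $D$, with every $\del_y^\kappa v$ bounded. Suppose that $\vt\bar\vt v\in\cA^\nu$, where $\nu>0$ and $\beta\nu$ is not an integer. Then there are smooth functions $a_k,b_k$ such that
\[
v-\sum_{0\le k<\beta\nu}\big(a_k(y)z_1^k+b_k(y)\bar z_1^k\big)\in\cA^\nu .
\]
\end{lem}

\begin{proof}
Put $\lambda=\beta\nu$, so that $r^\nu$ is a multiple of $e^{\lambda t}$, and work on $t\le t_0$. The Fourier coefficients of $v$ in $\theta$ are bounded and satisfy
\[
v_k''-k^2v_k=w_k,\qquad |w_k|\le C_N(1+|k|)^{-N}e^{\lambda t}\quad\text{for all }N.
\]
Let $|k|<\lambda$. A particular solution is $\int_{-\infty}^tk^{-1}\sinh(k(t-t'))\,w_k(t')\,dt'$, where the kernel is read as $t-t'$ if $k=0$. It is $O(e^{\lambda t})$. It differs from $v_k$ by a bounded solution of the homogeneous equation, that is, by $c_k(y)e^{|k|t}$. Evaluating at $t_0$ shows that $c_k$ is smooth. These terms make up the sum in the statement.

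Let $|k|>\lambda$. Then $(\del_t^2-k^2)e^{\lambda t}=-(k^2-\lambda^2)e^{\lambda t}$, and $v_k(t_0)$ decays rapidly in $k$. The maximum principle for bounded functions on $(-\infty,t_0]$ gives $|v_k|\le C_N(1+|k|)^{-N}e^{\lambda t}$.

Summing over $k$, the remainder $R$ is $O(e^{\lambda t})$. The same argument applies to each $\del_y^\kappa R$. Finally $(\del_t^2+\del_\theta^2)R\in\cA^\nu$. So interior estimates on unit squares of the $(t,\theta)$-cylinder give the same bound for all derivatives in $t$ and $\theta$.
\end{proof}

The next lemma is the reason why no logarithms occur when $f$ is smooth.

\begin{lem}\label{IdealLem}
There is an ideal $\cI\subset\cP$ that contains $|z_1|^{2\beta}$ and all products $\vt P\cdot\bar\vt Q$ with $P,Q\in\cP$, and that satisfies $\cI\subset\vt\bar\vt\,\cP$.
\end{lem}

\begin{proof}
Let $\cP=\cP_\beta$. The monomial $|z_1|^{2\beta j}z_1^k\bar z_1^\ell$ is an eigenfunction of $\vt$ and $\bar\vt$, with eigenvalues $p=k+\beta j\ge0$ and $q=\ell+\beta j\ge0$. These add under multiplication. Let $\cI$ be spanned by the terms with $p>0$ and $q>0$. Every term of $\vt P$ has $p>0$ and every term of $\bar\vt Q$ has $q>0$, so the product lies in $\cI$. On a term of $\cI$, the operator $\vt\bar\vt$ is multiplication by $pq\ne0$.

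Let $\cP=\cP_\phg$. Let $\cI$ be spanned by the terms of positive order, which we write as $a(\theta,y)e^{\lambda t}t^m$ with $\operatorname{Re}\lambda>0$. Only the last property needs proof. On the $k$th Fourier mode we must solve $((\del_t+\lambda)^2-k^2)q_k=t^m$ for a polynomial $q_k(t)$, and this is always possible. For all $k$ with $k^2\ne\lambda^2$, the solution has degree $m$ and coefficients bounded uniformly in $k$. So the resulting Fourier series has coefficients that are smooth in $(\theta,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RegThm}]
By \eqref{StartEq} and Lemma \ref{DiscLem},
\begin{equation}\label{BaseEq}
u\in a(y)+\cA^{1/2}\quad\text{with $a$ smooth.}
\end{equation}
Suppose that $u\in\cP+\cA^\nu$ for some $\nu\ge\frac12$. It suffices to show that $u\in\cP+\cA^{\nu+1/4}$.

Let $H=(u_{j\bar k})_{j,k\ge2}$, a matrix with eigenvalues in $[\Lambda^{-1},\Lambda]$. Expand the determinant in \eqref{LocalEq} along its first row and column, and multiply by $|z_1|^2/\det H$. This gives
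\begin{equation}\label{SchurEq}
\vt\bar\vt u=|z_1|^{2\beta}\,\frac{e^{f-\mu u}}{\det H}+\sum_{j,k\ge2}H^{j\bar k}\,(\vt u_{\bar k})(\bar\vt u_j).
\end{equation}
The space $\cP+\cA^\nu$ is an algebra, and it is preserved by $\del_y$, $\vt$ and $\bar\vt$. It is also preserved by composition with smooth functions, as one sees by Taylor expansion about the values on $D$. So it contains $e^{f-\mu u}/\det H$ and $H^{j\bar k}$. In particular the first term on the right of \eqref{SchurEq} lies in $\cI+\cA^{\nu+2}$.

For the second term, write $\vt u_{\bar k}=\vt P+R$ and $\bar\vt u_j=\bar\vt Q+R'$ with $P,Q\in\cP$ and $R,R'\in\cA^\nu$. By \eqref{BaseEq}, both $\vt P$ and $\bar\vt Q$ lie in $\cA^{1/2}$. Hence the product lies in $\vt P\cdot\bar\vt Q+\cA^{\nu+1/2}$.

Altogether $\vt\bar\vt u\in\cI+\cA^{\nu+1/2}$. By Lemma \ref{IdealLem} there is $P_0\in\cP$ with $\vt\bar\vt(u-P_0)\in\cA^{\nu+1/2}$. Apply Lemma \ref{DiscLem} to $u-P_0$, with a weight in $(\nu+\frac14,\nu+\frac12)$ that is not a multiple of $1/\beta$. This gives $u\in\cP+\cA^{\nu+1/4}$.
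\end{proof}

\section{The uniform estimate}

We return to the setting of Theorem \ref{MainThm}. In this section and the next, constants are independent of $\eps\in(0,1]$. For normalized $\psi\in\cH$, Jensen's inequality and (B) give $\int_Me^{-\mu\psi}\Omega_\eps\ge\int_Me^{|\mu|\psi}\Omega_1\ge c$. Therefore
\begin{equation}\label{DensityEq}
N_\eps(\psi)\le Ce^{-\mu\psi}\,\Omega_0 .
\end{equation}

\subsection{The nonpositive case}

\begin{lem}\label{NegLem}
If $\mu\le0$, there is $\vp_\eps\in\cH$ with $\MA(\vp_\eps)=N_\eps(\vp_\eps)$ and $|\vp_\eps|\le C$.
\end{lem}

\begin{proof}
A normalized solution exists by (A). By \eqref{DensityEq}, $\MA(\vp_\eps)\le C\Omega_0$. Now apply (C).
\end{proof}

\subsection{Energy functionals}

For $\vp$ in $\cH$ or $\cH_\beta$, put
\begin{gather*}
L(\vp)=\frac1{(n+1)\int_M\om_0^n}\sum_{j=0}^n\int_M\vp\,\om_\vp^j\wedge\om_0^{n-j},\\
I(\vp)=\int_M\vp\,\big(\MA(0)-\MA(\vp)\big),\qquad J(\vp)=\int_M\vp\MA(0)-L(\vp).
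\end{gather*}
We use two standard consequences of integration by parts \cite{T00,BBGZ}. For $\vp,\psi\in\cH$,
\begin{equation}\label{ConcaveEq}
0\le I\le(n+1)(I-J),\qquad L(\psi)\le L(\vp)+\int_M(\psi-\vp)\MA(\vp).
\end{equation}
Write $\Ent(m\,|\,m')=\int_M\log(m/m')\,m$. For probability measures this is nonnegative, and it vanishes only if $m=m'$. For $0\le\eps\le1$ define
\[
K_\eps(\vp)=\Ent\big(\MA(\vp)\,|\,\Omega_\eps\big)-\mu(I-J)(\vp).
\]
The functional $K_0$ is the twisted K-energy, written in Tian's explicit form. It is \emph{proper} if $I-J$ is bounded on each of its sublevel sets in $\cH_\beta$.

This is the hypothesis of \cite{JMR}, where the functionals are based at $\om_{\phi_0}$ instead of $\om_0$. Indeed, that change of base point adds the bounded term $\int_M\phi_0\MA(\vp)-L(\phi_0)$ to $I-J$, and it replaces $\Omega_0$ by a multiple of $e^{-\mu\phi_0}\Omega_0$. So it changes $K_0$ by a constant.

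\begin{lem}\label{ProperLem}
Suppose that $K_0$ is proper. For each $A$ there is $C$ such that $(I-J)(\vp)\le C$ whenever $\vp\in\cH$ and $K_\eps(\vp)\le A$.
\end{lem}

\begin{proof}
Since $\Omega_\eps\le\Omega_0$, we have $K_0(\vp)\le A$. Consider the edge potentials $\vp+\delta|s|^{2\beta}$ of \eqref{PerturbEq}. As $\delta\to0$ they converge to $\vp$ uniformly, and smoothly off $D$. Their K\"ahler forms stay below a multiple of $\om_{\phi_0}$ that is independent of $\delta$. By dominated convergence with respect to $\Omega_0$, their values of $K_0$ and $I-J$ tend to those of $\vp$. Now use properness on $\{K_0\le A+1\}$.
\end{proof}

The next statement is known from pluripotential theory \cite{BBGZ}. We give a direct proof by comparison with an auxiliary Monge--Amp\`ere equation, a device borrowed from Guo, Phong and Tong \cite{GPT}.

\begin{lem}\label{ExpLem}
For all $A,p>0$ there is $C$ such that $\int_Me^{-p\vp}\om_0^n\le C$ for all normalized $\vp\in\cH$ with $I(\vp)\le A$.
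\end{lem}

\begin{proof}
The number $b=\int_M(1-\vp)\MA(\vp)=1+I(\vp)-\int_M\vp\MA(0)$ is bounded, by (B). By (A) there is a normalized $v\in\cH$ with $\MA(v)=b^{-1}(1-\vp)\MA(\vp)$. Let $\delta=\min\{1,a_0/p\}$.

At a minimum point of $\vp-\delta v$ we have $\om_\vp\ge\delta\om_v$. Taking determinants gives $1-\vp\le b\delta^{-n}$ at that point. Since $v\le0$, the minimum value is at least $-b\delta^{-n}$. Thus $\vp\ge\delta v-b\delta^{-n}$ on $M$, and (B) applied to $v$ finishes the proof.
\end{proof}

\subsection{The positive case}

Let $\mu>0$. The form $\chi_\eps$ need not be semipositive, which obstructs the usual continuity method. We use Rubinstein's Ricci iteration \cite{R} instead, following the scheme of \cite{R,BBEGZ}. Fix $\eps\in(0,1]$. By (A) we may define normalized $\psi_k\in\cH$ by
\begin{equation}\label{IterEq}
\psi_0=0,\qquad\MA(\psi_{k+1})=N_\eps(\psi_k).
\end{equation}

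\begin{lem}\label{PosLem}
Suppose that $K_0$ is proper. Then $|\psi_k|\le C$, with $C$ independent of $k$ and $\eps$. Moreover $\Ent(\MA(\psi_k)\,|\,N_\eps(\psi_k))\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
By the definitions, for all $\vp,\psi\in\cH$,
\[
K_\eps(\vp)=\Ent\big(\MA(\vp)\,|\,N_\eps(\psi)\big)+c_\eps(\psi)-\mu\Big(L(\vp)+\int_M(\psi-\vp)\MA(\vp)\Big).
\]
Take $\psi=\psi_k$, first with $\vp=\psi_{k+1}$ and then with $\vp=\psi_k$. Using \eqref{ConcaveEq}, we get
\[
K_\eps(\psi_{k+1})\le c_\eps(\psi_k)-\mu L(\psi_k)=K_\eps(\psi_k)-\Ent\big(\MA(\psi_k)\,|\,N_\eps(\psi_k)\big).
\]
In particular $K_\eps(\psi_k)\le K_\eps(0)\le K_1(0)$. By Lemma \ref{ProperLem} and \eqref{ConcaveEq}, both $I-J$ and $I$ are bounded along the iteration.

By Lemma \ref{ExpLem}, $e^{-\mu\psi_k}$ is then bounded in every $L^p$. By \eqref{DensityEq} and H\"older's inequality, the density of $\MA(\psi_{k+1})$ is bounded in $L^p$ for $1<p<p_0$. So (C) bounds $\psi_{k+1}$.

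Finally, Jensen's inequality gives $K_\eps(\psi_k)\ge-\log\int_M\Omega_0-\mu(I-J)(\psi_k)\ge-C$. Hence the entropies have a finite sum, and they tend to zero.
\end{proof}

\section{The Laplacian estimate}

Yao \cite{Yao} observed that, once the volume form is known, it suffices to bound the metric from below by $\om_0$ and from above in the directions tangent to $D$. We obtain both bounds at once. The point is that the singular part $\chi_\eps$ of the Ricci form has the favorable sign for $1$-forms, and is bounded on vector fields tangent to $D$. The use of $\psi$ in the test function follows P\u aun \cite{P}.

\begin{prop}\label{LapProp}
Let $\vp,\psi\in\cH$ satisfy $\MA(\vp)=N_\eps(\psi)$ and $|\vp|,|\psi|\le A$. Then
\[
C^{-1}\om_{\beta,\eps}\le\om_\vp\le C\om_{\beta,\eps}\quad\text{on each }U_a,
\]
where $C$ depends on $A$ but not on $\eps$.
\end{prop}

\begin{proof}
Write $\om=\om_\vp$. In this proof norms and the Laplacian $\Delta$ are those of $\om$, and components refer to the coordinates $z$. The constant $c_\eps(\psi)$ is bounded, so
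\begin{equation}\label{VolEq}
C^{-1}\om_{\beta,\eps}^n\le\om^n\le C\om_{\beta,\eps}^n .
\end{equation}
Hence, at any point, an upper bound for $\tr_\om\om_{\beta,\eps}$ implies that $\om$ and $\om_{\beta,\eps}$ are comparable there.

On $U_a$ define
\[
S_a=1+\sum_{k=1}^n|X_k|^2+\sum_{k=1}^n|dz_k|^2 .
\]
On $U_a\cap U_b$, the fields $X_k$ of one chart are combinations of those of the other with bounded coefficients. The same holds for the forms $dz_k$. So $S_a\le C_0S_b$, with $C_0$ depending only on the charts.

\emph{The differential inequality.} A nowhere vanishing holomorphic section $\sigma$ of a Hermitian holomorphic bundle with curvature $F$ satisfies the Bochner inequality
\[
\Delta\log|\sigma|^2\ge-|\sigma|^{-2}\big\langle(\tr_\om\sqrt{-1}F)\sigma,\sigma\big\rangle .
\]
The traced curvature is $\Ric$ for $T^{1,0}M$ and $-\Ric$ for its dual. Take $\sigma=(1,X_1,\dots,X_n,dz_1,\dots,dz_n)$, and let $Y_k$ be the $(1,0)$-vector dual to $d\bar z_k$ under the metric. Regarding real $(1,1)$-forms as Hermitian forms, we get
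\[
\Delta\log S_a\ge\frac1{S_a}\sum_k\big(\Ric(Y_k,\bar Y_k)-\Ric(X_k,\bar X_k)\big).
\]
Insert \eqref{RicEq}. Every positive form $\tau$ satisfies $0\le\tau\le(\tr_\om\tau)\,\om$. So the term $\mu\om_\psi$ contributes at least $-|\mu|\tr_\om\om_\psi$. By Lemma \ref{SmoothingLem} and $S_a\ge1$, the term $(1-\beta)\chi_\eps$ contributes at least $-C\tr_\om\om_0-C$. Since $\tr_\om\om_\psi=\tr_\om\om_0+\Delta\psi$, we obtain
\begin{equation}\label{BochnerEq}
\Delta\big(\log S_a+|\mu|\psi\big)\ge-C\tr_\om\om_0-C .
\end{equation}

\emph{The maximum principle.} By Lemma \ref{SmoothingLem} we can fix $\delta>0$ so that the uniformly bounded functions $\phi_\eps=\delta(|s|^2+\eps)^\beta$ satisfy $\om_{\phi_\eps}\ge c\,\om_{\beta,\eps}$. Choose $\eta_a\in C_c^\infty(U_a)$ with $0\le\eta_a\le1$, such that the sets $\{\eta_a=1\}$ cover $M$. For a constant $B$ to be chosen, maximize
\[
Q_a=\log(\eta_aS_a)+|\mu|\psi+B(\phi_\eps-\vp)
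\]
over all points and all indices $a$. Suppose the maximum is $Q_a(p)$.

Pick $b$ with $\eta_b(p)=1$. Then $\eta_aS_a\ge S_b\ge S_a/C_0$ at $p$, so $\eta_a(p)\ge1/C_0$. It follows that $\ddb\log\eta_a\ge-C\om_0$ at $p$. By \eqref{BochnerEq}, at $p$,
\[
0\ge\Delta Q_a\ge(cB-C)\tr_\om\om_{\beta,\eps}-Bn-C ,
\]
where $c$ and $C$ do not depend on $B$. For large $B$ this bounds $\tr_\om\om_{\beta,\eps}$ at $p$. So $\om$ and $\om_{\beta,\eps}$ are comparable at $p$. The $X_k$ and $dz_k$ have bounded length for $\om_{\beta,\eps}$, and hence $S_a(p)\le C$. Thus the maximum is bounded, and $S_b\le C$ on $U_b$ for every $b$.

\emph{Conclusion.} We now have $g_{k\bar k}\le C$ and $g^{k\bar k}\le C$ for $k\ge2$. By Cramer's rule, Hadamard's inequality and \eqref{VolEq},
\[
g^{1\bar1}=\frac{\det(g_{j\bar k})_{j,k\ge2}}{\det g}\le\frac{g_{2\bar2}\cdots g_{n\bar n}}{\det g}\le C(|z_1|^2+\eps)^{1-\beta}.
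\]
So $\tr_\om\om_{\beta,\eps}\le C$ everywhere.
\end{proof}

\section{Existence of K\"ahler--Einstein edge metrics}

We now prove Theorem \ref{MainThm}.

\medskip\noindent\textbf{Solving the regularized equation.}
We claim that for each $\eps\in(0,1]$ there is $\vp_\eps\in\cH$ with
\begin{equation}\label{ApproxEq}
\MA(\vp_\eps)=N_\eps(\vp_\eps),\qquad|\vp_\eps|\le C,
\end{equation}
where $C$ is independent of $\eps$. For $\mu\le0$ this is Lemma \ref{NegLem}.

For $\mu>0$, fix $\eps$ and consider the iteration \eqref{IterEq}. By Lemma \ref{PosLem} and Proposition \ref{LapProp}, the metrics $\om_{\psi_k}$ are equivalent to $\om_0$, uniformly in $k$. Bootstrapping in \eqref{IterEq} bounds the $\psi_k$ in every $C^m(M)$. So a subsequence converges smoothly to some $\vp_\eps\in\cH$. By Lemma \ref{PosLem}, $|\vp_\eps|\le C$ and $\Ent(\MA(\vp_\eps)\,|\,N_\eps(\vp_\eps))=0$. This proves \eqref{ApproxEq}.

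If $\beta=1$, then $\vp_\eps$ is already a smooth solution of \eqref{KEEq}, and \eqref{ExpEq} is its Taylor series. So in the next two steps we assume $\beta<1$.

\medskip\noindent\textbf{Passing to the limit.}
Apply Proposition \ref{LapProp} with $\vp=\psi=\vp_\eps$, and bootstrap on compact subsets of $M\setminus D$. Along a sequence $\eps\to0$, the $\vp_\eps$ converge in $C^\infty_{\rm loc}(M\setminus D)$ to a bounded function $\vp$. By dominated convergence, $c_\eps(\vp_\eps)\to c_0(\vp)$. Hence, off $D$,
\[
\MA(\vp)=N_0(\vp),\qquad C^{-1}\om_\beta\le\om_\vp\le C\om_\beta\ \text{ in each chart.}
\]

\medskip\noindent\textbf{Regularity.}
Near a point of $D$ write $\om_0=\ddb u_0$ with $u_0$ smooth. Then $u=u_0+\vp$ satisfies \eqref{LocalEq} with a smooth $f$. By Theorem \ref{RegThm}, $u$ has an expansion \eqref{ExpEq}, and so does $\vp$. In particular $\vp$ is continuous on $M$ and lies in $\cA^0$.

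By Lemma \ref{LeadingLem}, $\vp\in\cH_\beta$. So $\om_\vp$ is an edge metric that solves \eqref{KEEq}. The same lemma, applied to $\vp$ and to $u_0+\phi_0$, shows that $\vp$ and $\tr_{\om_{\phi_0}}\ddb\vp$ lie in $C^{0,\gamma}_w$. Thus $\vp\in\Dw$ for the stated values of $\gamma$.

\medskip\noindent\textbf{Uniqueness.}
If $\mu\ne0$, equation \eqref{KEEq} determines the K\"ahler class. For $\mu>0$ the assertion is then (F).

Let $\mu\le0$, and let $\vp,\vp'\in\cH_\beta$ be two solutions. After adding a constant to $\vp'$ we may assume that $c_0(\vp)=c_0(\vp')$; for $\mu=0$ this is automatic. Then $v=\vp-\vp'$ satisfies $v\,(\om_{\vp'}^n-\om_\vp^n)\le0$ pointwise. The gradient of $v$ is bounded in the model metric. This is clear for $\beta=1$, and otherwise follows from Theorem \ref{RegThm} and Lemma \ref{LeadingLem}.

Integrate by parts outside a tube of model radius $\rho$ about $D$. The boundary term is $O(\rho)$. Letting $\rho\to0$ gives
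\[
\int_{M\setminus D}\ii\del v\wedge\bar\del v\wedge\sum_{j=0}^{n-1}\om_\vp^j\wedge\om_{\vp'}^{n-1-j}
=\int_{M\setminus D}v\,(\om_{\vp'}^n-\om_\vp^n)\le0 .
\]
So $v$ is constant, and Theorem \ref{MainThm} is proved. \qed

\end{document}
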